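\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TS}{TS}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fO}{\mathcal O}
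\newcommand{\fD}{\mathcal D}
\newcommand{\fH}{\mathcal H}
\newcommand{\fJ}{\mathcal J}
\newcommand{\fK}{\mathcal K}
\newcommand{\fP}{\mathcal P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}

\begin{document}

\title[Hodge cohomology of twists]{Hodge cohomology of twists of \'etale Nori finite vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F40, 14G17, 14J60, 14L15, 20C20}
\keywords{Hodge cohomology, \'etale Nori finite vector bundles, liftings modulo $p^2$, finite flat group schemes}

\begin{abstract}
An automorphism of the ground field twists an \'etale Nori finite vector bundle by acting on its monodromy representation. Cuong asked whether twisting preserves the dimensions of the Hodge cohomology groups on a variety of dimension at most $p$ which lifts modulo $p^2$. We show that it does. More generally, for every representation and every automorphism, we determine exactly the dimensions and degrees in which this invariance holds, both for liftable and for arbitrary varieties. In particular, it fails in degree $p$ on some varieties of dimension $p+1$ which lift to the Witt vectors.
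\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a variety over an algebraically closed field $k$ of characteristic $p>0$. All varieties in this paper are smooth, connected and projective. For a vector bundle $V$ on $X$ put
$$H^i_\Hdg(X,V)=\bigoplus_{a+b=i}H^b(X,V\otimes\Omega^a_X),\qquad h^i_\Hdg(V)=\dim_kH^i_\Hdg(X,V).$$
Let $G$ be a finite group. By a \emph{$G$-cover} we mean a connected \'etale Galois covering $\pi:Y\to X$ with group $G$. A finite dimensional representation $\rho$ of $G$ over $k$ then gives a bundle $V(\rho)=(\pi_*\fO_Y\otimes_k\rho)^G$, and these are exactly the \'etale Nori finite bundles. For $\sigma\in\Aut(k)$ let $\rho_\sigma=k\otimes_{\sigma,k}\rho$; its matrices are obtained by applying $\sigma$ to those of $\rho$. The \emph{twist} of $V=V(\rho)$ is $V_\sigma=V(\rho_\sigma)$. For the Frobenius $F$ of $k$ one has $V_F\simeq F_X^*V$, where $F_X$ is the absolute Frobenius.

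Twists of line bundles appear in the work of Pink and Roessler \cite{pr}. In characteristic zero they proved that $h^i_\Hdg(L)=h^i_\Hdg(L^{\otimes a})$ for a torsion line bundle $L$ and $a$ prime to its order. In characteristic $p$ they deduced from the theorem of Deligne and Illusie \cite{di} that $h^i_\Hdg(L)=h^i_\Hdg(L^{\otimes p})$ if $L$ has order prime to $p$, $X$ lifts to $W_2(k)$ and $\dim X\leq p$. Line bundles of order $p$, which are not \'etale and will not concern us, were studied by Esnault and Ogus \cite{eo}. For higher rank, Cuong raised the following problem \cite[Question 1]{cu}.

\begin{question}\label{qu}
Suppose that $X$ lifts to $W_2(k)$ and that $\dim X\leq p$. Does $h^i_\Hdg(V)=h^i_\Hdg(V_\sigma)$ hold for all \'etale Nori finite $V$, all $\sigma$ and all $i$?
\end{question}

The analogue in characteristic zero is a theorem of Sauter (see \cite[Proposition 2.11]{cu}). The main result of \cite{cu} is a positive answer when $\rho$ is realizable over $\overline\bF_p$, or equivalently when $V$ is Frobenius periodic \cite[Propositions 2.7 and 3.5]{cu}. Modular representations can vary in families, so this is a real restriction. For general $V$, that paper treats curves and the degree $i=0$, and uses a boundedness result of Esnault to show that $h^i_\Hdg((F_X^n)^*V)$ is constant for $n\gg0$.

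We answer Question \ref{qu} affirmatively, and we determine what happens when either hypothesis is dropped. Duals are denoted by $\check\rho$ and $\check V$.

\begin{theorem}\label{main}
Let $\rho$ be a representation of a finite group $G$, let $\sigma\in\Aut(k)$, and let $d\geq1$ and $0\leq i\leq 2d$. Consider one of the following classes of varieties, with the indicated value of $e$: those which lift to $W_2(k)$, with $e=p$; those which lift to $W(k)$, with $e=p$; all varieties, with $e=1$. The equality
$$h^i_\Hdg(V(\rho))=h^i_\Hdg(V(\rho_\sigma))$$
holds for every $G$-cover of every $d$-dimensional variety in the class if and only if at least one of the following conditions is satisfied:
\begin{enumerate}
\item[(i)] $d\leq e$, or $i<e$, or $i>2d-e$;
\item[(ii)] $\rho_\sigma\simeq\rho$;
\item[(iii)] $i=d$ and $(\rho\oplus\check\rho)_\sigma\simeq\rho\oplus\check\rho$.
\end{enumerate}
\end{theorem}

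In case (ii) the equality is a tautology, and in case (iii) it is Serre duality. So outside the range (i) it can fail for every representation, unless it holds for one of these formal reasons.

The positive part is proved in Section \ref{sec2}. We show that, in the range of Deligne and Illusie, the equivariant Hodge complex of a cover is isomorphic to its de Rham complex and is defined over $\bF_p$ (Theorem \ref{pos}). This also gives Hodge to de Rham degeneration with \'etale Nori finite coefficients, and invariance in every dimension for quasi-$F$-split varieties. The negative part takes up Sections \ref{sec3}--\ref{sec5}. Its core is Proposition \ref{univ}: up to a permutation module, \emph{every} $kG$-module is the Hodge cohomology in degree $p$ of the classifying stack of a liftable finite group scheme.

The second part builds on ideas from Petrov's example of a liftable variety whose Hodge to de Rham spectral sequence does not degenerate \cite{pe}. From that paper we take the semidirect product with $\SL_p(\bF_q)$, and the insight that the obstruction to extending a determinant class is governed, through Steenrod operations, by the Frobenius on $H^1(\fO)$. We choose the normal subgroup differently and compute the obstruction directly, so no result of \cite{pe} is needed.

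\section{Rationality of the Hodge complex}\label{sec2}

In this section $\pi:Y\to X$ is a $G$-cover and $d=\dim X$.

\begin{definition}
We say that $X$ is \emph{decomposable up to degree $m$} if
$\tau_{\leq m}F_{X*}\Omega_X^\bullet\simeq\bigoplus_{j\leq m}\Omega^j_X[-j]$
in the derived category of $\fO_X$-modules.
\end{definition}

\begin{remark}\label{dec}
Every variety is decomposable up to degree $0$. A variety which lifts to $W_2(k)$ is decomposable up to degree $p-1$, and up to every degree if in addition $d\leq p$ \cite[Th\'eor\`eme 2.1, Corollaire 2.3]{di}. A quasi-$F$-split variety is decomposable up to every degree \cite[Theorem 1.1]{pe2}.
\end{remark}

Let $\fD$ be the derived category of complexes of $kG$-modules with finite dimensional total cohomology. Its spaces of morphisms are finite dimensional, and it satisfies the Krull--Schmidt theorem. Twisting extends to a semilinear autoequivalence $C\mapsto C_\sigma$ of $\fD$. We need two lemmas. The first is a dimension count of a kind familiar from the theory of degenerations of modules. The second is Lang's theorem for complexes; for modules compare \cite[Proposition 3.5]{cu}.

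\begin{lemma}\label{split}
Let $D^{j+1}\to D^j\to C^j\to D^{j+1}[1]$, for $0\leq j\leq d$, be distinguished triangles in $\fD$ with $D^{d+1}=0$, and put $C=\bigoplus_jC^j$. If $\dim\End(D^0)=\dim\End(C)$, then $D^0\simeq C$.
\end{lemma}
\begin{proof}
Write $[-,-]$ for $\dim\Hom(-,-)$. The long exact sequences give
$$[D^0,D^0]\leq[D^0,C]\leq[C,C].$$
The second inequality is the sum of the inequalities $[D^j,C]\leq[D^{j+1},C]+[C^j,C]$, so all of these are equalities. Hence $\Hom(D^j,C')\to\Hom(D^{j+1},C')$ is surjective for $C'=C$, and therefore for every direct summand $C'$ of $C$. By descending induction, assume that $D^{j+1}\simeq\bigoplus_{l>j}C^l$. Taking $C'=D^{j+1}$, we find a retraction of $D^{j+1}\to D^j$. Thus $D^j\simeq D^{j+1}\oplus C^j$.
\end{proof}

\begin{lemma}\label{lang}
If $C\in\fD$ and $C_F\simeq C$, then $C\simeq C_0\otimes_{\bF_p}k$ for a bounded complex $C_0$ of finite $\bF_pG$-modules.
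\end{lemma}
\begin{proof}
Let $I$ be a minimal injective resolution of $C$. It is bounded below, has finite dimensional terms, and is unique up to isomorphism of complexes. As $I_F$ is also minimal, the complexes $I_F$ and $I$ are isomorphic. This gives a bijective $p$-linear chain map $I\to I$ commuting with $G$. A bijective $p$-linear endomorphism of a finite dimensional $k$-vector space fixes a basis \cite[p.~143]{mu}. So the fixed vectors form a complex $I_0$ of finite $\bF_pG$-modules with $I_0\otimes k=I$. Take $C_0=\tau_{\leq n}I_0$ with $n\gg0$.
\end{proof}

The exterior derivative on $Y$ induces an integrable connection on $V(\rho)$. We write $h^i_\dR(V(\rho))$ for the dimension of its de Rham cohomology.

\begin{theorem}\label{pos}
Assume that $X$ is decomposable up to degree $m$. There is a bounded complex $C_0$ of finite $\bF_pG$-modules such that, in $\fD$,
$$\tau_{\leq m}\bigoplus_jR\Gamma(Y,\Omega_Y^j)[-j]\ \simeq\ \tau_{\leq m}R\Gamma(Y,\Omega_Y^\bullet)\ \simeq\ C_0\otimes_{\bF_p}k.$$
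If $i\leq m$ or $i\geq 2d-m$, the following statements hold for every $V=V(\rho)$.
\begin{enumerate}
\item[(i)] $h^i_\dR(V)=h^i_\Hdg(V)=h^i_\Hdg(V_\sigma)$ for all $\sigma\in\Aut(k)$.
\item[(ii)] There is a finite subfield $k_0\subset k$, independent of $\rho$, such that $h^b(V\otimes\Omega^a_X)=h^b(V_\sigma\otimes\Omega^a_X)$ for $a+b=i$ and all $\sigma\in\Aut(k/k_0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put
$$D^j=\tau_{\leq m}R\Gamma(Y,\Omega_Y^{\geq j}),\qquad C^j=\tau_{\leq m}\big(R\Gamma(Y,\Omega^j_Y)[-j]\big),\qquad C=\bigoplus_jC^j.$$
The functor $R\Gamma(Y,\pi^*(-))$ takes complexes of $\fO_X$-modules to complexes of $kG$-modules, and it preserves the property of being concentrated in degrees $>m$. Since $\pi$ is \'etale, $\pi^*F_{X*}\Omega_X^\bullet=F_{Y*}\Omega_Y^\bullet$ equivariantly. Scalars act on this complex through $F$. So the decomposition on $X$ gives $(D^0)_{F^{-1}}\simeq C$, that is,
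\begin{equation}\label{conj}
D^0\simeq C_F.
\end{equation}

In particular $\dim H^n(D^0)=\sum_j\dim H^n(C^j)$ for $n\leq m$. This forces the sequences
$$0\to H^n(D^{j+1})\to H^n(D^j)\to H^n(C^j)\to0$$
to be exact for $n\leq m$. Hence the triangles of the Hodge filtration remain distinguished after truncation. By \eqref{conj}, $\End(D^0)$ and $\End(C)$ have the same dimension, so $D^0\simeq C$ by Lemma \ref{split}. Using \eqref{conj} again we get $C_F\simeq C$, and Lemma \ref{lang} provides $C_0$.

Twisting commutes with duals. By Serre and Poincar\'e duality, it is enough to prove (i) and (ii) for $i\leq m$. For $a+b=i\leq m$, Galois descent gives
$$H^b(X,V\otimes\Omega_X^a)=H^i(G,C^a\otimes_k\rho),\qquad H^i_\dR(X,V)=H^i(G,D^0\otimes_k\rho).$$
Thus $H^i_\Hdg(X,V)$ and $H^i_\dR(X,V)$ are both isomorphic to $H^i(G,C_0\otimes_{\bF_p}\rho)$. The map $\rho\to\rho_\sigma$, $v\mapsto1\otimes v$, is a $\sigma$-linear isomorphism of $\bF_pG$-modules. It induces a $\sigma$-linear bijection on these groups, which proves (i).

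For (ii), choose a finite splitting field $k_0$ of the finite $\bF_p$-algebra $\End(C_0)$. Endomorphisms in the derived category commute with extension of scalars, so the indecomposable summands of $C_0\otimes k_0$ stay indecomposable over $k$. By the Krull--Schmidt theorem, each direct summand $C^a$ of $C$ is then defined over $k_0$. We conclude as in (i).
\end{proof}

\begin{corollary}\label{answer}
Question \ref{qu} has a positive answer. So does the same question for quasi-$F$-split varieties of any dimension. In both cases $h^i_\Hdg((F_X^n)^*V)$ is independent of $n\geq0$, and the Hodge to de Rham spectral sequence of $V$ degenerates at $E_1$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{pos}(i) and Remark \ref{dec}.
\end{proof}

\begin{remark}
The first isomorphism in Theorem \ref{pos} is in the spirit of Wintenberger's splitting of the Hodge filtration of a Fontaine--Laffaille module \cite{wi}. For curves, Garnek \cite{ga} has studied the relation between equivariant splittings of de Rham cohomology and liftings modulo $p^2$.
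\end{remark}

\section{Approximation of classifying stacks}\label{sec3}

Let $K$ be a finite group scheme over $k$. The cotangent complex $\bL_{BK}$ of its classifying stack is the co-Lie complex of $K$ shifted by $[-1]$. It has two cohomology sheaves: one in degree $0$, which we call $\nu_K$, and the cotangent space $\omega_K$ in degree $1$. The derived exterior power $\bigwedge^j\bL_{BK}$ has cohomology $\bigwedge^{j-b}\nu_K\otimes\Sym^b\omega_K$ in degree $b$, for $0\leq b\leq j$. For a representation $\rho$ of $K$ put
$$H^i_\Hdg(BK,\rho)=\bigoplus_jH^{i-j}\big(BK,{\textstyle\bigwedge^j}\bL_{BK}\otimes\rho\big).$$
We omit $\rho$ when it is trivial. Then we get a graded commutative algebra, which satisfies the K\"unneth formula. See \cite{abm} for this formalism. If $K$ is commutative, it acts trivially on $\nu_K$ and $\omega_K$, and
\begin{equation}\label{h1}
H^1_\Hdg(BK)=\Hom(K,\bG_a)\oplus\nu_K.
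\end{equation}
If a finite group $G$ acts on $K$ and $\rho$ is a representation of $G$, the \'etale covering $BK\to B(K\rtimes G)$ gives a spectral sequence
\begin{equation}\label{hs}
E_2^{a,b}=H^a(G,H^b_\Hdg(BK)\otimes\rho)\ \Longrightarrow\ H^{a+b}_\Hdg(B(K\rtimes G),\rho).
\end{equation}
No nonzero differential ends in the row $b=0$, because $K\rtimes G\to G$ has a section.

From now on $W=W(k)$, and $R$ is either $k$ or $W$. The next lemma is a version with coefficients of the approximation theorem of Antieau, Bhatt and Mathew \cite[Theorem 1.2]{abm}. The construction goes back to Godeaux, Serre and Raynaud \cite[\S4.2]{ra}.

\begin{lemma}\label{approx}
Let $K$ be the special fiber of a finite flat group scheme $\fK$ over $R$, and let $d\geq1$. There are a variety $X$ of dimension $d$, with a smooth projective lifting to $R$, and a connected $K$-torsor $Z\to X$ with the following property. If $g:X\to BK$ is the classifying map, then
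$$H^i_\Hdg(X,g^*\rho)\simeq\bigoplus_{s\geq0}H^{i-2s}_\Hdg(BK,\rho)$$
for all $i<d$ and all representations $\rho$ of $K$.
\end{lemma}
\begin{proof}
Let $\bP=\bP^n_R$ be the projective space of a sum of many copies of the regular and of the trivial representation of $\fK$. The action is free outside a closed subset whose fibers have codimension $>d$. The quotient $\bP/\fK$ is embedded in a projective space by the invariant forms of some degree $r$. The image of the free locus is smooth over $R$, by flat descent. By Bertini's theorem, $n-d$ general hyperplanes cut out in the special fiber a smooth subscheme $X$ of dimension $d$ contained in that image. Liftings of these hyperplanes cut out a smooth projective lifting of $X$. The preimage $Z\subset\bP_k$ of $X$ is a $K$-torsor over $X$ and a complete intersection. Therefore the complexes $R\Gamma(Z,\fO(-l))$ for $l>0$, and the cone of $k\to R\Gamma(Z,\fO)$, lie in degrees $\geq d$. In particular $Z$ is connected.

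The torsor and the bundle $\fO(1)$ define a map $X\to BK\times B\bG_m$, whose fiber is the punctured affine cone over $Z$. The pullback to $Z$ of its relative cotangent complex $\bL'$ is
$$[\fO(-r)^{n-d}\to\fO(-1)^{n+1}]$$
in degrees $-1$ and $0$. For $b>0$, the pullback of $\bigwedge^b\bL'$ is thus a complex in degrees $[-b,0]$ whose terms are sums of bundles $\fO(-l)$ with $l>0$. So $Rg_*\bigwedge^b\bL'$ lies in degrees $\geq d-b$.

Since $\bL_{B\bG_m}=\fO[-1]$, the $j$-th exterior power of $\bL_{BK\times B\bG_m}$ is the pullback of
$$\Theta^j=\bigoplus_{s=0}^j{\textstyle\bigwedge^{j-s}}\bL_{BK}[-s],$$
which lies in degrees $\geq0$. The transitivity triangle gives a filtration of $\Omega_X^j$ which starts with $g^*\Theta^j$ and has graded pieces $g^*\Theta^{j-b}\otimes\bigwedge^b\bL'$, $0\leq b\leq j$. By the projection formula, the cone of $\Theta^j\to Rg_*\Omega_X^j$ lies in degrees $\geq d-j$. Now tensor with $\rho$ and take cohomology in degree $i-j<d-j$.
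\end{proof}

Fix $\sigma\in\Aut(k)$. For representations $N$ and $\rho$ of a finite group $G$ put
$$\delta_N(\rho)=\dim(N\otimes\rho)^G-\dim(N\otimes\rho_\sigma)^G.$$
This number is additive for direct sums in each variable. It vanishes if $N$ is defined over $\bF_p$, for instance if $N$ is a permutation module.

\begin{proposition}\label{diff}
Let $G$ act on a finite flat group scheme over $R$ with special fiber $K$. Let $e\geq1$, assume that $H^i_\Hdg(BK)=0$ for $0<i<e$, and put $N=H^e_\Hdg(BK)$. For every $d>e$ there is a $G$-cover of a $d$-dimensional variety, liftable to $R$, such that for all $\rho$
$$\sum_i\big(h^i_\Hdg(V(\rho))-h^i_\Hdg(V(\rho_\sigma))\big)t^i=t^e(1+t)^{2(d-e)-1}\big(\delta_N(\rho)+\delta_N(\check\rho)\,t\big).$$
\end{proposition}
\begin{proof}
Taking the product with an elliptic curve multiplies the left side by $(1+t)^2$, so we may assume $d=e+1$. Apply Lemma \ref{approx} to $K\rtimes G$ and take the $G$-cover $Z/K\to X$. By \eqref{hs}, the dimension of $H^i_\Hdg(B(K\rtimes G),\rho)$ is $\dim H^i(G,\rho)$ for $i<e$, and $\dim H^e(G,\rho)+\dim(N\otimes\rho)^G$ for $i=e$. Twisting does not change $\dim H^i(G,\rho)$. Hence the coefficient of $t^i$ on the left is $0$ for $i<e$ and $\delta_N(\rho)$ for $i=e$. By Serre duality it is $0$ for $i>e+2$ and $\delta_N(\check\rho)$ for $i=e+2$. Finally, $V(\rho)$ becomes trivial on a finite covering, so $\chi(V(\rho)\otimes\Omega^j_X)=\dim\rho\cdot\chi(\Omega^j_X)$ by Riemann--Roch. The left side therefore vanishes at $t=-1$, and this determines the remaining coefficient.
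\end{proof}

\section{Liftable group schemes with prescribed Hodge cohomology}\label{sec4}

In this section we fix a finite group $G$ and a representation $N$ of $G$, and prove the following.

\begin{proposition}\label{univ}
There is a finite flat group scheme over $W$ with an action of $G$, whose special fiber $K$ satisfies
$$H^i_\Hdg(BK)=0\quad(0<i<p),\qquad H^p_\Hdg(BK)\simeq N\oplus Q,$$
where $Q$ is a permutation module of $G$.
\end{proposition}

Put $f=p+3$ and $q=p^f$, and regard $\bF_q$ as a subfield of $k$. In a representation of $\bF_q^\times$, a vector has \emph{weight} $w\in\bZ/(q-1)$ if each $t$ acts on it by $t^w$. We will use repeatedly that
\begin{equation}\label{digits}
\text{no nonempty sum of at most $p^2$ powers of $p$ is divisible by $q-1$.}
\end{equation}
Indeed, reduce the exponents modulo $f$ and replace $p$ equal terms by a single term, as long as this is possible. One ends with the base $p$ expansion of an integer in $[1,q-1]$ with digit sum at most $p^2$. But $q-1$ has digit sum $f(p-1)>p^2$.

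We recall the facts we need from Dieudonn\'e theory. A finite commutative unipotent group scheme $J$ over $k$ has the contravariant Dieudonn\'e module $M=\varinjlim\Hom(J,W_n)$, with operators $\sF$ and $\sV$. One has $\Hom(J,W_n)=\ker\sV^n$ and $\omega_J=M/\sF M$. For $x\in\Hom(J,\bG_a)=\ker\sV$ one has $\sF x=x^p$, and $x$ lies in $\sV M$ if and only if it lifts to a homomorphism $(x,z):J\to W_2$. By the addition law of $W_2$ and Wilson's theorem, the condition on the function $z$ is
\begin{equation}\label{witt}
z(h+h')-z(h)-z(h')=\sum_{0<i<p}\frac{x(h)^i\,x(h')^{p-i}}{i!\,(p-i)!}.
\end{equation}
Let $\lambda(x)\in H^2(J,k)$ be the class of the cocycle on the right. Thus $\lambda(x)=0$ if and only if $x\in\sV M$.

We use the following case of Fontaine's classification by finite Honda systems (\cite{fo}, see \cite[\S1]{co}), which is valid for all $p$. Let $M$ be a Dieudonn\'e module of finite length, killed by $p$, on which $\sV$ is nilpotent. Let $L$ be a complement of $\sF M$ on which $\sV$ is injective. Then $(M,L)$ determines a finite flat commutative group scheme over $W$ whose special fiber has Dieudonn\'e module $M$, and this construction is an additive contravariant functor of the pair.

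\medskip
We now define the group scheme. Every $kG$-module embeds in a free one, so there is an exact sequence
$$0\longrightarrow N\longrightarrow N'\stackrel{u}{\longrightarrow}N''$$
with $N'$ and $N''$ finite direct sums of copies of $kG$. Their standard $k$-bases are permuted by $G$. Let $\varphi$ be the $p$-linear map on $N'$ and $N''$ fixing these bases. Put $M=\bigoplus_{\tau\in\bZ/f}M_\tau$, where $M_\tau=N'\oplus N''$ for all $\tau$. Define a $p$-linear bijection $\phi$ of $M$, mapping $M_\tau$ to $M_{\tau+1}$, by
$$\phi(x,y)=(\varphi x,\ \varphi y+u(\varphi x))\ \text{ on }M_0,\qquad\phi(x,y)=(\varphi x,\varphi y)\ \text{ on }M_\tau\text{ for }\tau\neq0.$$
Put
$$A_0=N'\oplus0,\qquad A_1=0\oplus N'',\qquad A_3=M_3,\qquad A_\tau=0\ \text{ for }\tau\neq0,1,3.$$
Let $L_\tau\subset M_\tau$ be spanned by the standard basis vectors not in $A_\tau$. Then $M=A\oplus L$ with $A=\bigoplus A_\tau$ and $L=\bigoplus L_\tau$. Define
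$$\sF=\pr_A\circ\phi,\qquad\sV=\phi^{-1}\circ\pr_L.$$
Then
\begin{equation}\label{bt}
\ker\sV=\sF M=A,\qquad\ker\sF=\sV M.
\end{equation}
The operator $\sV$ is injective on $L$, and it is nilpotent because it lowers the index and kills $M_3$. Let $t\in\bF_q$ act on $M_\tau$ by $t^{p^\tau}$. This action and that of $G$ commute with each other and preserve the whole structure. We obtain a finite flat $\bF_q$-vector space scheme $\fJ$ over $W$ with an action of $G$. Let $J$ be its special fiber.

Put $P=\GL_p(\bF_q)$ and $S=\SL_p(\bF_q)$. We view the points of the $p$-fold product $\fJ^p$ as row vectors, on which $\gamma\in P$ acts by $h\mapsto h\gamma^{-1}$. The group scheme of Proposition \ref{univ} will be $\fJ^p\rtimes S$, with $G$ acting through $\fJ$. So $K=J^p\rtimes S$.

\begin{lemma}\label{weights}
There is an isomorphism $H^1_\Hdg(BJ)\simeq M$, compatible with $G$ and $\bF_q$, which identifies $H^1(J,k)$ with $A$ and $\nu_J$ with $L$. For $b\geq1$, every weight of $H^b_\Hdg(BJ)$ is a nonempty sum of at most $b$ powers of $p$.
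\end{lemma}
\begin{proof}
The co-Lie complex of $\fJ$ is a complex of two finite free $W$-modules which becomes acyclic after inverting $p$. So it is a resolution of $\omega_{\fJ}$, and this module is killed by $p$. It follows that, functorially,
$$\nu_J=\operatorname{Tor}_1^W(\omega_{\fJ},k)\simeq\omega_{\fJ}=\omega_J=M/\sF M\simeq L.$$
With \eqref{h1} and \eqref{bt} this gives the first statement.

Let $J^D$ be the Cartier dual. Then $H^*(J,k)=\Ext^*_{\fO(J^D)}(k,k)$, and $\fO(J^D)$ is a local complete intersection. Tate's minimal resolution of $k$ \cite{ta} can be chosen equivariant for $\bF_q^\times$, whose order is prime to $p$. It identifies $H^*(J,k)$, as a graded representation, with $\bigwedge\check\omega_{J^D}\otimes\Sym\check\nu_{J^D}$, the generators having degrees $1$ and $2$. So $H^*_\Hdg(BJ)$ is a graded subquotient of
$${\textstyle\bigwedge}(\check\omega_{J^D}\oplus\nu_J)\otimes\Sym(\check\nu_{J^D}\oplus\omega_J),$$
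again with generators in degrees $1$ and $2$. The four spaces of generators are additive functors of $J$. Hence they are modules over $k\otimes_{\bF_p}\bF_q$, and their weights are powers of $p$.
\end{proof}

Write $\fH^b=H^b_\Hdg(BJ^p)$, so that $\fH^*=H^*_\Hdg(BJ)^{\otimes p}$. Then
\begin{equation}\label{H1}
\fH^1=\bigoplus_\tau M_\tau\otimes E^{(\tau)},
\end{equation}
where $E^{(\tau)}$ is the twist by $F^\tau$ of the standard representation $E=k^p$ of $P$. We study the spectral sequence
$$E_2^{a,b}=H^a(S,\fH^b)\ \Longrightarrow\ H^{a+b}_\Hdg(BK).$$
It carries commuting actions of $G$ and of $P/S\simeq\bF_q^\times$, so it is the sum of its eigenspaces for the characters $\det^w$.

Let $T\subset P$ be the diagonal subgroup, with basic characters $\epsilon_1,\dots,\epsilon_p$ written additively, and let $U$ be the upper unitriangular subgroup. It is a Sylow $p$-subgroup of $S$. We follow Quillen's method of weights \cite[\S11]{qu}. The group $U$ has a $T$-stable central series whose quotients are the root subgroups $\bF_q$, and $H^*(\bF_q,k)$ is generated by copies of $\Hom(\bF_q,k)$ in degrees $1$ and $2$. Hence, for $a\geq1$, each character of $T$ in $H^a(U,k)$ is a nonempty sum of at most $a$ characters
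\begin{equation}\label{roots}
p^\tau(\epsilon_l-\epsilon_m),\qquad l>m.
\end{equation}
Let $\TS^p(M_\tau)\subset M_\tau^{\otimes p}\subset\fH^p$ be the space of symmetric tensors.

\begin{lemma}\label{vanish}
If $0<a+b\leq p$, then $E_2^{a,b}=0$ unless $(a,b)$ is $(p-1,1)$ or $(0,p)$. Only the characters $\det^{p^\tau}$ occur in $E_2^{0,p}$, and the eigenspace of $\det^{p^\tau}$ is contained in $\TS^p(M_\tau)$.
\end{lemma}
\begin{proof}
Suppose that $\det^w$ occurs in $E_2^{a,b}$. Restriction to $U$ is injective and $T$-equivariant. Filter $\fH^b$ by $TU$-submodules with one-dimensional quotients. By Lemma \ref{weights}, $w(\epsilon_1+\dots+\epsilon_p)$ is then a nonempty sum of $r\leq a$ terms of the form \eqref{roots} and $s\leq b$ terms of the form $p^\tau\epsilon_l$. The largest index occurring in these terms occurs only with positive sign. Comparing coefficients at that index shows that $w$ is a nonempty sum of at most $p$ powers of $p$.

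Form a graph on $\{0,1,\dots,p\}$, with an edge $\{l,m\}$ for each term of the first kind and an edge $\{0,l\}$ for each term of the second kind. Suppose that a connected component with $c$ vertices does not contain $0$. Summing the coefficients over this component gives $cw=0$ in $\bZ/(q-1)$, contrary to \eqref{digits}. So the graph is connected. As it has at most $p$ edges, it is a tree, and $r=a$, $s=b$, $a+b=p$.

The tree has a leaf other than $0$, which gives $w=\pm p^\tau$ for some $\tau$. The minus sign is excluded by \eqref{digits}. Summing all coefficients, we see that $p^{\tau+1}$ is a sum of exactly $b$ powers of $p$ modulo $q-1$. Hence $b\geq1$ and $b\equiv1\pmod{p-1}$, that is, $b\in\{1,p\}$.

Let $(a,b)=(0,p)$. In the K\"unneth decomposition of $\fH^p$, the character $p^\tau\sum\epsilon_l$ can occur only where every factor has positive degree, so its eigenspace is $M_\tau^{\otimes p}$. A permutation matrix acts on this space by permuting the factors and multiplying by the sign. The sign is also its determinant, so an eigenvector for $\det^{p^\tau}$ is a symmetric tensor.
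\end{proof}

By Lemma \ref{vanish}, the image of the restriction $H^p_\Hdg(BK)\to\fH^p$ is of the form $\bigoplus_\tau I_\tau$ with $I_\tau\subset\TS^p(M_\tau)$. The next two lemmas determine $I_\tau$. Their proofs use \eqref{bt} but not the particular choice of the $A_\tau$. After composing the inclusion $\bF_q\subset k$ with a power of $F$, we may therefore assume in them that $\tau=0$.

\begin{lemma}\label{extend}
The space $I_\tau$ contains
\begin{enumerate}
\item[(i)] the symmetrizations $\sum_{s\in\mathfrak S_p}x_{s(1)}\otimes\dots\otimes x_{s(p)}$, for $x_1,\dots,x_p\in M_\tau$;
\item[(ii)] the tensors $y^{\otimes p}$, for $y\in L_\tau$;
\item[(iii)] the tensors $x^{\otimes p}$, for $x\in A_\tau$ with $\sF x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $x\in M_0$, the element $x\otimes\mathrm{id}_E$ of $\fH^1\otimes\check E$ is $S$-invariant. No differential of \eqref{hs} ends in the bottom row, so it extends to a class $\xi_x\in H^1_\Hdg(BK,\check E)$. Apply the $S$-equivariant map $\check E^{\otimes p}\to\bigwedge^p\check E=k$ to the product $\xi_{x_1}\cdots\xi_{x_p}$. By graded commutativity, the resulting class restricts to the symmetrization.

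(ii) The tensor $y^{\otimes p}$ spans $\bigwedge^p(y\otimes E)\subset\bigwedge^p\nu_{J^p}$. It is fixed by $K$, so it lies in $(\bigwedge^p\nu_K)^K=H^0(BK,\bigwedge^p\bL_{BK})$.

(iii) By \eqref{bt} we have $x\in\sV M$, so there is a function $z$ satisfying \eqref{witt}. The right side of \eqref{witt} has weight $p$, so we may replace $z$ by its component of weight $p$. Let $\theta_1,\dots,\theta_p$ be the standard basis of $\check E$, and let $\Sigma$ be the quotient of $\Sym\check E$ by the terms of degree $>p$. For a point $h$ of $J$ and $\theta\in\check E$ put
$$\exp(h,\theta)=\sum_{i<p}\frac{x(h)^i\theta^i}{i!}+z(h)\theta^p,$$
a point of the unit group of $\Sigma$. This expression takes sums in $h$ to products by \eqref{witt}, and it takes sums in $\theta$ to products because $x^p=0$. Moreover $\exp(th,\theta)=\exp(h,t\theta)$ for $t\in\bF_q$. Therefore
$$(h_1,\dots,h_p)\longmapsto\prod_l\exp(h_l,\theta_l)$$
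is an $S$-equivariant homomorphism from $J^p$ to the unit group of $\Sigma$.

Let $C_\bullet$ be the quotient of the Koszul resolution $\bigwedge^\bullet\check E\otimes\Sym\check E$ of $k$ by the terms of total degree $>p$ in $\check E$. The differential preserves this degree, so $C_\bullet$ is still a resolution of $k$. It is an $S$-equivariant complex of $\Sigma$-modules, hence a complex of $K$-modules, and $C_p=\bigwedge^p\check E$ is the trivial module. The extension
$$0\to k\to C_{p-1}\to\dots\to C_0\to k\to0$$
defines a class in $H^p(K,k)$. To compute its restriction to $J^p$, divide $C_\bullet$ further by the terms of degree $\geq2$ in some $\theta_l$. This does not change $C_p$. The quotient is the tensor product of the resolutions $k\theta_l\to k[\theta_l]/(\theta_l^2)$ of $k$, on which $h_l$ acts by $1+x(h_l)\theta_l$. Each factor represents $x\in H^1(J,k)$ up to sign, so the restriction is $\pm x^{\otimes p}$.
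\end{proof}

\begin{lemma}\label{obstruct}
If $x\in A_\tau$ and $x^{\otimes p}\in I_\tau$, then $\sF x=0$.
\end{lemma}
\begin{proof}
Let $\Pi\subset S$ be the group of order $p$ which permutes the coordinates cyclically. We first recall Steenrod's external power. For an affine group scheme $J'$, the shuffle map of Hochschild complexes $C^\bullet(J'^p,k)\to C^\bullet(J',k)^{\otimes p}$ is a $\Pi$-equivariant quasi-isomorphism. For $x'\in\Hom(J',\bG_a)$, the invariant cocycle $x'^{\otimes p}$ thus defines a class
$$\fP(x')\in H^p(\Pi,C^\bullet(J',k)^{\otimes p})=H^p(J'^p\rtimes\Pi,k).$$
It restricts to $x'^{\otimes p}$ on $J'^p$, is natural in $(J',x')$, and satisfies $\fP(tx')=t^p\fP(x')$ for $t\in k$. Restrict it to $J'\times\Pi$, with $J'$ embedded diagonally. We claim that its K\"unneth component in $H^2(J',k)\otimes H^{p-2}(\Pi,k)$ is
\begin{equation}\label{steenrod}
\lambda(x')\otimes\eta,\qquad\text{for a fixed }\eta\neq0.
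\end{equation}
By naturality it suffices to treat the identity of $\bG_a$. The component is then homogeneous of degree $p$ for the action of $k^\times$, and that part of $H^2(\bG_a,k)$ is spanned by $\lambda(\mathrm{id})$ \cite[I.4.27]{ja}. So it has the stated form for some $\eta$. On the subgroup $\bF_p\subset\bG_a$ we recover the classical construction of the Steenrod operations. There the coefficient of a generator of $H^{p-2}(\Pi,k)$ is a nonzero multiple of $\beta P^0x'=\beta x'$, or of $\mathrm{Sq}^1x'$ if $p=2$ \cite[Chapter VII]{se}. The Bockstein of a generator of $H^1(\bF_p,\bF_p)$ is not zero, so $\eta\neq0$.

Now let $x$ be as in the lemma, with $\tau=0$. Restriction respects the degree of forms, and $P/S$ has order prime to $p$. Hence $x^{\otimes p}$ is the restriction of a class
$$c\in H^p(J^p\rtimes P,{\det}^{-1}).$$
We show that $c$ restricts to $\fP(x)$ on $J^p\rtimes\Pi$. The two classes have weight $p$ for the scalar matrices, and they agree on $J^p$. For $b<p$, every K\"unneth summand of $H^b(J^p,k)$ has a factor of degree $0$. So the only $\Pi$-invariant character of $T$ which can occur in $H^b(J^p,k)$ is the trivial one. It follows that $\Pi$ permutes freely the $T$-eigenspaces in the part of scalar weight $p$, and this part is a free $k\Pi$-module. By the Hochschild--Serre spectral sequence, $H^p(J^p\rtimes\Pi,k)\to H^p(J^p,k)$ is injective in weight $p$. So the two classes are equal.

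Let $P'\subset P$ be the stabilizer of the row vector $(1,\dots,1)$. It contains $\Pi$ and centralizes the diagonal copy of $J$, so the restriction of $c$ to $J\times\Pi$ factors through $J\times P'$. By \eqref{steenrod}, $\lambda(x)\otimes\eta$ lies in the image of
$$H^2(J,k)\otimes H^{p-2}(P',{\det}^{-1}).$$
The second factor vanishes. To see this, conjugate $P'$ to the stabilizer of $(0,\dots,0,1)$, which contains $T'=\ker\epsilon_p$ and has $U$ as a Sylow subgroup. It is enough to show that the character $\det$ of $T'$ does not occur in $H^{p-2}(U,k)$. A character of $T$ in this space is a sum of at most $p-2$ terms \eqref{roots}. The corresponding graph on $\{1,\dots,p\}$ is disconnected, so it has a component not containing the vertex $p$, say with $n$ vertices. Consider the diagonal matrices with entry $t$ on this component and $1$ elsewhere. They lie in $T'$, and the character is trivial on them. But their determinant is $t^n$ with $0<n<p$, which is not identically $1$.

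We conclude that $\lambda(x)=0$. Hence $x\in\sV M=\ker\sF$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{univ}]
Lemma \ref{vanish} gives the vanishing for $0<i<p$. It also shows that no differential enters $E_2^{p-1,1}$. None leaves it, since its target would be in the bottom row. So there is an exact sequence of $kG$-modules
$$0\to H^{p-1}(S,\fH^1)\to H^p_\Hdg(BK)\to\bigoplus_\tau I_\tau\to0.$$
By \eqref{H1}, the first term is $\bigoplus_\tau M_\tau\otimes H^{p-1}(S,E^{(\tau)})$. This module is free, hence injective, and the sequence splits. It remains to identify the last term.

The space $\TS^p(M_\tau)$ has a basis consisting of the sums over the $\mathfrak S_p$-orbits of tensor monomials in the standard basis. This basis is permuted by $G$. Its elements are the powers $v^{\otimes p}$ of the standard basis vectors $v$, and the remaining ones, which we call mixed. The stabilizer in $\mathfrak S_p$ of a monomial has order prime to $p$ exactly in the mixed case. So the mixed elements span the same space as the symmetrizations. Define a linear map
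$$\psi:\bigoplus_\tau\TS^p(M_\tau)\to A$$
by $\psi(v^{\otimes p})=\sF(\pr_Av)$ and by $\psi=0$ on the mixed elements. Since $k$ is perfect, every element of $\TS^p(M_\tau)$ is congruent modulo symmetrizations to $x^{\otimes p}+y^{\otimes p}$ with $x\in A_\tau$ and $y\in L_\tau$. Its image under $\psi$ is then $\sF x$. Lemmas \ref{extend} and \ref{obstruct} therefore say that $\bigoplus_\tau I_\tau=\ker\psi$.

As $A_2=A_4=0$, the operator $\sF$ kills $A_1$ and $A_3$. So $\psi$ kills all basis elements except possibly the $v^{\otimes p}$ with $v\in A_0$. These span a copy of $N'$, on which $\psi$ is the map $u:N'\to N''=A_1$. Hence $\ker\psi$ is the direct sum of $N$ and a permutation module.
\end{proof}

\section{The range of invariance}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Under condition (i), the equality follows from Theorem \ref{pos} and Remark \ref{dec}; for $d=e=1$, note that curves lift to $W_2(k)$. Under (ii) there is nothing to prove. Under (iii) it follows from Serre duality, which gives $2h^d_\Hdg(V)=h^d_\Hdg(V\oplus\check V)$.

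Assume now that none of the three conditions holds. Then $d>e$ and $e\leq i\leq2d-e$. Put
$$a=\binom{2(d-e)-1}{i-e},\qquad b=\binom{2(d-e)-1}{i-e-1},\qquad\rho'=\rho^{\oplus a}\oplus\check\rho^{\oplus b}.$$
For a cover as in Proposition \ref{diff} we have
$$h^i_\Hdg(V(\rho))-h^i_\Hdg(V(\rho_\sigma))=\delta_{H^e_\Hdg(BK)}(\rho'),$$
and we must choose $K$ so that this number is not zero.

We claim that $\rho'_\sigma\not\simeq\rho'$. The integers $a$ and $b$ are not both zero, and they are equal only if $i=d$. In the free abelian group on the indecomposable representations put $\xi=[\rho]-[\rho_\sigma]$. It is nonzero since (ii) fails. If $\rho'_\sigma\simeq\rho'$, then $a\xi+b\check\xi=0$, and dually $a\check\xi+b\xi=0$. So $(a^2-b^2)\xi=0$. This gives $a=b$, hence $i=d$ and $\xi+\check\xi=0$, which is condition (iii). The claim follows.

By a theorem of Auslander (see \cite{bo}), a finite dimensional module $\rho'$ over a finite dimensional algebra is determined up to isomorphism by the numbers $\dim\Hom(\mu,\rho')$, where $\mu$ runs over the finite dimensional modules. As $(N\otimes\rho')^G=\Hom_G(\check N,\rho')$, there is a representation $N$ with $\delta_N(\rho')\neq0$.

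In the liftable cases, take the group scheme of Proposition \ref{univ}. Then $\delta_{N\oplus Q}(\rho')=\delta_N(\rho')\neq0$, and the resulting variety lifts to $W$.

For the class of all varieties, put $\mu=N_{F^{-2}}$. Let $K_r$ be the $r$-th Frobenius kernel of the vector group $\Spec\Sym\mu$. Then $\Hom(K_r,\bG_a)=\bigoplus_{0\leq j<r}\mu_{F^j}$ and $\nu_{K_r}=\mu_{F^r}$. By \eqref{h1},
$$H^1_\Hdg(BK_2)\simeq H^1_\Hdg(BK_1)\oplus N.$$
So one of $K_1$ and $K_2$ has the required property.
\end{proof}

\begin{example}\label{line}
Let $n$ be prime to $p$ and not a divisor of $p-1$. Apply Theorem \ref{main} to a faithful character of $\bZ/n$ and to $\sigma=F$. We obtain a variety of dimension $p+1$ which lifts to $W$, and a line bundle $L$ of order $n$ on it, with
$$h^p_\Hdg(L)\neq h^p_\Hdg(L^{\otimes p}).$$
By Theorem \ref{pos}, this variety is not decomposable up to degree $p$. We thus recover Petrov's theorem \cite{pe} that the de Rham complex of a liftable variety need not decompose.
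\end{example}

\begin{example}
Let $\sigma$ be any automorphism other than the identity, and choose $t\in k$ with $\sigma(t)\neq t$. The representation of $\bF_p^2$ given by
$$(a,b)\longmapsto\begin{pmatrix}1&a+tb\\0&1\end{pmatrix}$$
determines $t$, so it is not isomorphic to its twist. Hence invariance fails in degree $p$ for a bundle of rank two on a liftable variety of dimension $p+1$, even if $\sigma$ is trivial on $\overline\bF_p$. When $k\neq\overline\bF_p$, this shows that Theorem \ref{pos}(ii) does not extend to degree $p$ for liftable varieties either.
\end{example}

\begin{remark}
Proposition 2.7 and Corollary 2.8 of \cite{cu} are stated for $i\leq p$ on liftable varieties of any dimension. Example \ref{line} shows that for $\dim X>p$ this range has to be replaced by $i<p$. In that range Theorem \ref{pos} proves both statements with no assumption on the representation.
\end{remark}

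\end{document}
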